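\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Minimizing movements for a monotone droplet model]{A short proof of the classification of minimizing movements for a monotone droplet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Collins--Feldman classification of minimizing movements for a droplet driven by piecewise monotone Dirichlet data. The main observation is that, under monotone forcing, two steps of the scheme have exactly the same outcomes as one. We use no free boundary estimates and no energy dissipation inequality. The original statement needs one correction: if the time partitions miss the monotonicity changes, a solution may have to be redefined at those finitely many times. An example shows that this is necessary in every dimension.
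\end{abstract}

\maketitle

\section{Introduction}

This note concerns a rate-independent model for a droplet with contact angle hysteresis. The model originates in \cite{DGO,AD}, and the version driven by boundary data was introduced in \cite{FKP}. A droplet is described by its height $v\in H^1(U)$ over an open set $U\subset\R^d$, and it wets the set $\Omega(v)=\{x\in U: v(x)>0\}$. Its energy, and the frictional cost of passing from a state $a$ to the state $v$, are
\begin{gather*}
\J[v]=\int_U|\nabla v|^2+|\Omega(v)|,\\
\Diss[a,v]=\mu_+|\Omega(v)\setminus\Omega(a)|+\mu_-|\Omega(a)\setminus\Omega(v)|,
\end{gather*}
where $\mu_+>0$ and $0<\mu_-<1$. The height $F(t)$ on $\partial U$ is prescribed, and at each time step the droplet moves from $a$ to a minimizer of
\[
\E[a,v]=\J[v]+\Diss[a,v].
\]

Collins and Feldman \cite{CF} classified the limits of this scheme when $F$ is piecewise monotone in time. The evolution reduces to static minimization problems based at the monotonicity changes, and it can branch only when a jump falls on one of these times. Our purpose is to give a simpler proof of this result.

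\subsection{Details of the model}

For a state $a$ with $|\Omega(a)|<\infty$, let
\[
\M_t[a]=\operatorname{argmin}\{\E[a,v]: v\in F(t)+H^1_0(U)\}.
\]
We call $a$ \emph{stable at time $t$} if $a\in\M_t[a]$. The evolution starts from a state $u_0$ which is stable at time $0$.

\begin{definition}[{\cite[Definition 1.1]{CF}}]\label{d.mm}
A \emph{scheme} on a partition $0=s_0<\dots<s_K=T$ is a map $v$ on $[0,T]$, constant on each $[s_k,s_{k+1})$, with $v(0)=u_0$ and $v(s_k)\in\M_{s_k}[v(s_{k-1})]$. A map $u$ is a \emph{minimizing movements solution} if there are schemes $u_n$, on partitions $P_n$ with mesh tending to zero, such that $u_n(t)\to u(t)$ uniformly in $x$ for every $t\in[0,T]$.
\end{definition}

One-sided limits $u(t\pm)$ are taken in the uniform norm. We say that $u$ \emph{jumps} at $t$ if $u(t-)\ne u(t+)$, with the conventions $u(0-)=u(0)$ and $u(T+)=u(T)$.

\subsection{Main result}

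Write $F(s)\prec F(t)$ if $F(s)\le F(t)$ on $\partial U$, with strict inequality at some point of each component of $\partial U$. The forcing is \emph{strictly increasing} on an interval if $F(s)\prec F(t)$ for all $s<t$ in it, and \emph{strictly decreasing} if $F(t)\prec F(s)$ for all such $s<t$.

\begin{definition}
Suppose that $0=t_0<\dots<t_N=T$ and that $F$ is strictly monotone on each $[t_i,t_{i+1}]$. A \emph{monotonicity change} is a time $t_i\in(0,T)$ at which $F$ reverses direction. A \emph{branch} is any map $u$ with $u(0)=u_0$ and
\begin{equation}\label{e.branch}
u(t)\in\M_t[u(t_i)]\qquad\text{for }t_i<t\le t_{i+1},\quad 0\le i<N.
\end{equation}
\end{definition}

\begin{theorem}\label{t.main}
Let Assumption \ref{a.main} hold, and let $F$ be strictly monotone on each $[t_i,t_{i+1}]$.
\begin{enumerate}[label=(\roman*)]
\item Every branch is a minimizing movements solution, obtained from partitions which contain the monotonicity changes.
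\item A branch is monotone on each $[t_i,t_{i+1}]$, in the same direction as $F$, and is right continuous at the monotonicity changes. Two branches with the same values $u(t_i)$ have the same, at most countable, set of jumps and agree outside it.
\item Every minimizing movements solution $u$ becomes a branch when, at each monotonicity change $t_i$, the value $u(t_i)$ is replaced by $u(t_i+)$. These two values are already equal if $t_i\in P_n$ for infinitely many $n$, or if $t_i$ is the first monotonicity change.
\item Exactly one branch is left continuous. A minimizing movements solution has the same one-sided limits as this branch if and only if it does not jump at any monotonicity change.
\end{enumerate}
\end{theorem}

The main theorem of Collins and Feldman, \cite[Theorem 1.4]{CF}, is this statement without the replacement in (iii). It asserts that every minimizing movements solution is itself a branch, and hence that there is only one left continuous solution. We therefore recover it in full in each of the following settings.

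\begin{corollary}
The minimizing movements solutions are exactly the branches, and all assertions of \cite[Theorem 1.4]{CF} hold, if the partitions are required to contain the monotonicity changes, or if solutions are normalized to be right continuous at those times, or if there is at most one monotonicity change.
\end{corollary}

Without some such proviso the original statement is false. In Proposition~\ref{p.example} we construct, in every dimension and with uniform time steps, a left continuous solution which jumps just after the second monotonicity change. The correction affects at most $N-1$ values of a solution. It does not affect the application to regularity in \cite{CF}, because every $u(t)$ is still reached from $u_0$ by at most $N$ ordered minimizations; see \eqref{e.limit}.

\subsection{Literature}

The functional $\J$ is that of Alt and Caffarelli \cite{AC}, and we refer to \cite{MR} for rate-independent systems in general. Feldman, Kim and Po\v{z}\'ar \cite{FKP} treated the present model under star-shapedness hypotheses. In general geometry the only earlier proof of the classification known to us is that of \cite{CF}.

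That proof first shows that minimizing movements are energy solutions, by means of $\mathrm{BV}$ bounds in time and Helly's theorem. This gives access to the Lipschitz, nondegeneracy and one-sided limit results of \cite{FKP}. It then constructs maximal and minimal minimizers, shows that each choice defines a scheme which is stable under refinement, and traps an arbitrary scheme between the two by a max-min identity with two base states.

We bypass these steps. The identity $\M_t[b]=\M_t[a]$ of Lemma \ref{l.key}(i) handles all schemes at once, and follows in a few lines from comparison with a single base state. One-sided limits come from monotonicity, and convergence of wet sets comes from convergence of energies. Right continuity reduces to two linear equations. Finally, we treat the step across a monotonicity change by restarting the scheme just after it. This is where the correction arises: in \cite[Lemma 3.8]{CF} the evolution is restarted from the limit of the states \emph{before} that step, and the two limits can differ.

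Several ingredients are borrowed, although we include their proofs. The comparison principle, Lemma \ref{l.comparison}, is \cite[Lemma 3.3]{CF}. For the functional $\J$, this principle and the resulting uniqueness outside a countable set of parameters are due to Fern\'andez-Real and Yu \cite{FY}; see also Fern\'andez-Real and Gruen \cite{FG}, who prove continuity up to the boundary for that functional. The use of additivity of $\Diss$ along nested sets comes from \cite[Lemma 3.4]{CF}. Lemma \ref{l.triangle} is a standard argument for rate-independent systems, also used in \cite[Proposition 3.12]{CF}. The continuity estimate in Lemma \ref{l.minimizers} uses Stampacchia's truncation method \cite{S}.

\subsection{Open questions}

Our argument relies on the discrete scheme, and says nothing about the classification of all energy solutions, which was left open in \cite{CF}. We also do not determine exactly which pairs $u(t_i)\ne u(t_i+)$ can occur at a monotonicity change.

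\section{Preliminaries}

We work under the hypotheses of \cite{CF}, except that $F$ need not have bounded variation in time.

\begin{assumption}\label{a.main}~
\begin{enumerate}[label=(\roman*)]
\item The open set $U\subsetneq\R^d$ is of class $C^2$, and $\partial U$ is compact.
\item The forcing $F\in C([0,T];H^{1/2}(\partial U)\cap C(\partial U))$ is strictly positive.
\item The initial state $u_0$ has finite energy and is stable at time $0$.
\end{enumerate}
\end{assumption}

All states below have wet sets of finite measure. It is convenient to write
\begin{equation}\label{e.weight}
\E[a,v]=\mu_-|\Omega(a)|+\int_U|\nabla v|^2+\int_{\Omega(v)}q_a,
\qquad
q_a=\begin{cases}1-\mu_-&\text{in }\Omega(a),\\ 1+\mu_+&\text{elsewhere.}\end{cases}
\end{equation}
The two lemmas in this section supply the continuity and compactness that we need. They use only that $q_a$ lies between two positive constants.

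\begin{lemma}\label{l.minimizers}
The set $\M_t[a]$ is nonempty. Each $v\in\M_t[a]$ satisfies $0\le v\le\max F$, has a modulus of continuity on $\overline U$ independent of $a$ and $t$, and is harmonic in $\Omega(v)$.
\end{lemma}

\begin{proof}
Truncation at $0$ and $\max F$ preserves the wet set, and it lowers the Dirichlet energy unless it does nothing. This gives the bounds on $v$, and also a minimizing sequence bounded in $H^1(U)$. Both integrals in \eqref{e.weight} are lower semicontinuous along a subsequence converging weakly and almost everywhere, so a minimizer exists.

For continuity, fix $x\in\overline U$ and $r>0$, and let $V=U\cap B_r(x)$. Let $h\in v+H^1_0(V)$ be harmonic in $V$, and put $w=h-v$. We claim that
\begin{equation}\label{e.close}
|w|\le Cr\quad\text{a.e. in }V,\qquad C=C(d,\mu_+).
\end{equation}
For $k\ge0$ let $\phi=\operatorname{sgn}(w)(|w|-k)_+$ and $m(k)=|\{|w|>k\}|$. Since $h$ is harmonic, $\int\nabla v\cdot\nabla\phi=-\int|\nabla\phi|^2$. Comparing $v$ with $v+\phi$ therefore gives $\int|\nabla\phi|^2\le(1+\mu_+)m(k)$. By the H\"older and $W^{1,1}$ Sobolev inequalities,
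\[
G(k):=\int|\phi|\le Cm(k)^{1/d}\int|\nabla\phi|\le Cm(k)^{1+1/d}.
\]
As $G'=-m$ almost everywhere, $(G^{1/(d+1)})'\le-1/C$ while $G>0$. Also $G(0)\le Cr^{d+1}$. Hence $G$ vanishes at some $k\le Cr$, which is \eqref{e.close}.

The functions $h$ are harmonic, lie between $0$ and $\max F$, and have the equicontinuous boundary values $F(t)$ on the $C^2$ boundary portion $\partial U\cap B_r(x)$. For fixed $r$ they thus have a modulus of continuity on $U\cap B_{r/2}(x)$ independent of $x$, $a$ and $t$, by the classical interior and boundary estimates \cite[Theorems 2.10 and 8.27]{GT}. Since $r$ is arbitrary, \eqref{e.close} gives a common modulus for $v$. Finally, small perturbations compactly supported in the open set $\Omega(v)$ preserve the wet set, so $v$ is harmonic there.
\end{proof}

\begin{lemma}\label{l.compact}
Let $s_n\to t$, $|\Omega(a_n)\triangle\Omega(a)|\to0$ and $v_n\in\M_{s_n}[a_n]$. Then a subsequence of $v_n$ converges uniformly to some $v\in\M_t[a]$, and along it $|\Omega(v_n)\triangle\Omega(v)|\to0$.
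\end{lemma}

\begin{proof}
Fix $w\in\M_t[a]$ and $\eta>0$. Extend $F(s_n)-F(t)$ to functions $e_n\to0$ in $H^1(U)$, supported in a fixed collar of $\partial U$ of measure at most $\eta$. Then $\E[a_n,v_n]\le\E[a_n,w+e_n]$, and $\E[a_n,\cdot]-\E[a,\cdot]\to0$ uniformly. Thus $\limsup\E[a,v_n]\le\E[a,w]+(1+\mu_+)\eta$, and letting $\eta\to0$ we get
\[
\limsup\E[a,v_n]\le\E[a,w].
\]
So a subsequence converges weakly in $H^1(U)$ and almost everywhere to some $v$ with trace $F(t)$. Since both integrals in \eqref{e.weight} are lower semicontinuous, $v\in\M_t[a]$ and each integral converges. Almost everywhere convergence gives $|\Omega(v)\setminus\Omega(v_n)|\to0$, and then $\int_{\Omega(v_n)}q_a\to\int_{\Omega(v)}q_a$ gives $|\Omega(v_n)\setminus\Omega(v)|\to0$. In particular $v_n\to v$ in measure on $U$. The common modulus of continuity makes the convergence uniform.
\end{proof}

\section{Classification of minimizing movements}

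We begin with two general properties of a single step.

\begin{lemma}\label{l.comparison}
If $F(s)\prec F(t)$, $v\in\M_s[a]$ and $w\in\M_t[a]$, then $v\le w$.
\end{lemma}

\begin{proof}
By \eqref{e.weight}, $\E[a,v\wedge w]+\E[a,v\vee w]=\E[a,v]+\E[a,w]$. The traces of $v\wedge w$ and $v\vee w$ are $F(s)$ and $F(t)$, so both functions are minimizers. Hence $z=v\vee w-v$ is nonnegative and harmonic in each component $D$ of $\Omega(v)$.

The closure of $D$ meets $\partial U$, for otherwise $v-v\one_D$ would be a better competitor than $v$. Since $v>0$ near $\partial U$ and $U$ is $C^2$, the set $\overline D\cap\partial U$ is open as well as closed in $\partial U$. It therefore contains a component of $\partial U$, and with it a point where $z>0$. By the strong maximum principle $z>0$ throughout $D$, that is, $w>v$ in $D$.
\end{proof}

\begin{lemma}\label{l.triangle}
If $b\in\M_t[a]$, then $b\in\M_t[b]\subset\M_t[a]$.
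\end{lemma}

\begin{proof}
For any $c$ with trace $F(t)$, the triangle inequality for $\Diss$ gives
\[
\Diss[a,b]+\E[b,b]=\E[a,b]\le\E[a,c]\le\Diss[a,b]+\E[b,c].
\]
Thus $b\in\M_t[b]$. If also $c\in\M_t[b]$, equality holds throughout, and $c\in\M_t[a]$.
\end{proof}

The next lemma is the heart of the proof. Part (i) says that two steps in the same direction amount to one. Part (ii) says that friction prevents a step from being immediately undone.

\begin{lemma}\label{l.key}
Let $a$ be stable at time $r$, let $F(r)\prec F(s)$, and let $b\in\M_s[a]$.
\begin{enumerate}[label=(\roman*)]
\item If $F(s)\prec F(t)$, then $\M_t[b]=\M_t[a]$.
\item If $c\in\M_s[b]$ and $c\le b$, then $c=b$.
\end{enumerate}
The same holds with all the order relations reversed.
\end{lemma}

\begin{proof}
(i) By comparison, $a\le b$. Since $b$ belongs to both $\M_s[a]$ and $\M_s[b]$, comparison also shows that all elements of $\M_t[a]$ and of $\M_t[b]$ lie above $b$. For $v\ge b$ we have $\E[a,v]=\Diss[a,b]+\E[b,v]$, so the two functionals have the same minimizers.

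(ii) By Lemma \ref{l.triangle}, $b$ and $c$ both belong to $\M_s[a]$ and to $\M_s[b]$. In particular $a\le c\le b$. With $m=|\Omega(b)\setminus\Omega(c)|$, the equalities $\E[a,c]=\E[a,b]$ and $\E[b,c]=\E[b,b]$ read
\[
\J[c]-\J[b]=\mu_+m,\qquad \J[c]-\J[b]=-\mu_-m.
\]
So $m=0$, and $b$, $c$ and $(b+c)/2$ have the same wet set up to null sets. Strict convexity of the Dirichlet energy forces $b=c$.

For the reversed orders, exchange $\mu_+$ and $\mu_-$ in this argument.
\end{proof}

Every value of a scheme $v$ at a partition point is stable at that time, by Lemma \ref{l.triangle}. Induction with Lemma \ref{l.key}(i) therefore gives
\begin{equation}\label{e.sample}
v(t)\in\M_t[v(r)]
\end{equation}
whenever $r\le t$ are partition points and $F$ is strictly monotone on $[r,t]$. It remains to see how these sets of minimizers vary with $t$.

\begin{lemma}\label{l.limits}
Let $F$ be strictly increasing on $[r,r']$, and choose any $u(t)\in\M_t[a]$ for $t\in[r,r']$. Then $u$ is nondecreasing and has at most countably many jumps. For $t>r$ the limit $u(t-)$ is the least element of $\M_t[a]$, and for $t<r'$ the limit $u(t+)$ is the greatest. For strictly decreasing $F$ the orders are reversed.
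\end{lemma}

\begin{proof}
By comparison $u$ is nondecreasing, so its one-sided limits exist pointwise. By Lemma \ref{l.compact} they are uniform limits and belong to $\M_t[a]$. Comparison also gives $u(t-)\le v\le u(t+)$ for every $v\in\M_t[a]$. Distinct jumps give disjoint nonempty intervals $\big(\int_Uu(t-),\int_Uu(t+)\big)$, so there are at most countably many.
\end{proof}

\subsection{Piecewise monotone forcing}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $F$ has the same direction on both sides of some $t_i$, then by Lemma \ref{l.key}(i) deleting $t_i$ from the list does not alter the class of branches. So we may assume that $t_1,\dots,t_{N-1}$ are all monotonicity changes.

\smallskip
\emph{Part (ii).} For a branch $u$, the state $u(t_i)$ is stable at time $t_i$. Thus Lemma \ref{l.limits} applies on $[t_i,t_{i+1}]$ with $a=u(t_i)$. It gives monotonicity and countability of the jumps, and it shows that the one-sided limits depend only on the states $u(t_i)$. If $F$ turns from increasing to decreasing at $t_i$, then $u(t_i+)\in\M_{t_i}[u(t_i)]$ and $u(t_i+)\le u(t_i)$. So $u(t_i+)=u(t_i)$ by Lemma \ref{l.key}(ii) with $a=u(t_{i-1})$. The other case is symmetric. It follows that a branch is continuous wherever it does not jump, and hence that its values at such times also depend only on the $u(t_i)$.

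\smallskip
\emph{Part (i).} Enumerate the jumps of a branch $u$. Choose partitions $P_n$, with mesh tending to zero, which contain all the $t_i$ and the first $n$ jumps. If $s<t$ are consecutive points of $P_n$ in $[t_i,t_{i+1}]$, then
\[
u(t)\in\M_t[u(t_i)]=\M_t[u(s)]
\]
by Lemma \ref{l.key}(i). So the values of $u$ on $P_n$ define a scheme $u_n$. Each $t$ either lies in $P_n$ for all large $n$ or is a continuity point of $u$. In both cases $u_n(t)\to u(t)$ uniformly.

\smallskip
\emph{Part (iii).} Let $u$ be the limit of schemes $u_n$ on arbitrary partitions $P_n$. Let $\lfloor t\rfloor_n\le t\le\lceil t\rceil_n$ be the nearest points of $P_n$ on either side of $t$, and put $a_i^n=u_n(\lceil t_i\rceil_n)$. For $t\in(t_i,t_{i+1}]$ and large $n$,
\begin{equation}\label{e.discrete}
u_n(t)\in\M_{\lfloor t\rfloor_n}[a_i^n],\qquad
a_{i+1}^n\in\M_{\lceil t_{i+1}\rceil_n}[u_n(t_{i+1})].
\end{equation}
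The first inclusion is \eqref{e.sample}. The second is one step of the scheme, or stability if $t_{i+1}\in P_n$. Starting from $a^n_0=u_0$, apply Lemma \ref{l.compact} in turn to $u_n(t_1),a_1^n,u_n(t_2),a_2^n,\dots$. Along a subsequence these all converge, together with their wet sets. Write $a_i=\lim a_i^n$, so that $a_0=u_0$ and $a_N=u(T)$. Lemmas \ref{l.compact} and \ref{l.triangle} turn \eqref{e.discrete} into
\begin{equation}\label{e.limit}
u(t)\in\M_t[a_i]\quad(t_i<t\le t_{i+1}),\qquad
a_{i+1}\in\M_{t_{i+1}}[u(t_{i+1})]\subset\M_{t_{i+1}}[a_i].
\end{equation}
Hence the map $\bar u$ which equals $a_i$ at $t_i$, and $u$ at all other times, is a branch. By (ii), $a_i=u(t_i+)$ for $0<i<N$.

If $t_i\in P_n$ for infinitely many $n$, we may work along those $n$. Then $a_i^n=u_n(t_i)$, and so $a_i=u(t_i)$. For the first monotonicity change we may therefore assume $t_1\notin P_n$ for all $n$, and by symmetry that $F$ increases on $[0,t_1]$. By \eqref{e.limit} and Lemma \ref{l.key}(i),
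\[
u(t_1)\in\M_{t_1}[u_0]=\M_{t_1}[u_n(t_1)]\qquad\text{for large }n.
\]
Since $F(\lceil t_1\rceil_n)\prec F(t_1)$, comparison and \eqref{e.discrete} give $a_1^n\le u(t_1)$. Thus $a_1\le u(t_1)$, and $a_1=u(t_1)$ by \eqref{e.limit} and Lemma \ref{l.key}(ii).

\smallskip
\emph{Part (iv).} By Lemma \ref{l.limits}, a branch is left continuous exactly when \eqref{e.branch} always selects the least minimizer on increasing intervals and the greatest on decreasing intervals. These minimizers exist by the same lemma, so the rule defines exactly one branch $u_*$. By (ii), $u_*$ does not jump at monotonicity changes. Conversely, let $u$ be a solution which does not jump at these times, and let $\bar u$ be its branch from (iii). Then $\bar u(t_i)=\bar u(t_i-)$ obeys the same rule for $0<i<N$, so $\bar u(t_i)=u_*(t_i)$ by induction. By Lemma \ref{l.limits}, $u$ and $u_*$ have the same one-sided limits.
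\end{proof}

\begin{remark}
The proof also shows that any sequence of schemes with mesh tending to zero has a convergent subsequence. Indeed, extracting the $a_i$ did not require $u_n$ to converge. Once this is done, Lemma \ref{l.compact} gives convergence of $u_n(t)$ whenever $\M_t[a_i]$ is a singleton. By Lemma \ref{l.limits} only countably many times remain, and a diagonal argument handles them.
\end{remark}

\appendix

\section{A solution which is not right continuous at a monotonicity change}

This appendix is not used in the proof of Theorem \ref{t.main}. It shows that the replacement in (iii) cannot be omitted. The idea is that a scheme which misses a minimum of the forcing leaves the droplet slightly too large, and this slightly lowers the threshold for a later jump. That threshold can then be crossed in the very step which passes over the next maximum.

\begin{proposition}\label{p.example}
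Let $d\ge1$, $U=B_1$ and $0<\mu_-<1$, and let $\mu_+$ be large. There are a stable $u_0$ and a positive forcing $F$ on $[0,3]$, constant in $x$ and piecewise linear in $t$, with monotonicity changes at $1$ and $2$, for which the following holds. Schemes on the uniform partitions with $3k+1$ steps converge, as $k\to\infty$, to a left continuous solution $u$ with
\[
u(2+)\ne u(2)\qquad\text{and}\qquad u(t)\notin\M_t[u(2)]\quad\text{for }2<t\le3.
\]
In particular $u$ is not a branch, and $u$ and $u_*$ are distinct left continuous solutions.
\end{proposition}

\begin{proof}
Put $\alpha=1-\mu_-$, $\beta=1+\mu_+$ and
\[
g(s)=s^{d-1}\int_s^1r^{1-d}\,dr\qquad(0<s<1).
\]
Thus $g(s)=(s-s^{d-1})/(d-2)$, or $-s\log s$ if $d=2$. This function is concave, $0<g\le1$, and $g(1-)=0$. Choose a compact interval $I\subset(0,1)$ with nonempty interior such that $g'<0$ on $[\min I,1)$ and $(sg)'>0$ on $(0,\max I]$. Any short interval just to the right of the maximum point of $g$ will do (just to the right of $0$ if $d=1$). Let $\theta(\rho)=\sqrt{\beta\rho g(\rho)/d}$. Then $\theta'>0$ on $I$, and we take $\mu_+$ so large that $\theta>1$ on $I$.

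\smallskip
\emph{One step.} For $0<s<1$, let $w_s$ vanish on $\overline{B_s}$, equal $1$ on $\partial B_1$, and be harmonic in between. Let $w_0\equiv1$. Then $\int|\nabla w_s|^2=|B_1|c(s)$, where $c(0)=0$ and, for $s>0$,
\[
c(s)=d\,s^{d-1}/g(s),\qquad c'(s)=d\,s^{d-1}/g(s)^2.
\]
If $a$ is a positive multiple of $w_\rho$ and the new boundary value is $f$, then $\E[a,fw_s]$ equals a constant plus $|B_1|e(s)$, where
\[
e(s)=f^2c(s)+\beta(\rho^d-s^d)_+-\alpha(s^d-\rho^d)_+.
\]
If $s$ minimizes $e$ on $[0,1)$, then $fw_s$ minimizes $\E[a,\cdot]$ among all competitors. To see this, write \eqref{e.weight} in polar coordinates and discard the angular derivatives. On almost every ray, a competitor costs at least as much as $fw_{s'}$, where $s'$ is its outermost zero on that ray, or $s'=0$ if it has none.

Let $\rho\in I$. Since $c(s)/s^d=d/(sg(s))$ decreases on $(0,\rho]$,
\[
e(s)\ge(s/\rho)^de(\rho)+\big(1-(s/\rho)^d\big)e(0)\qquad(0\le s\le\rho).
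\]
Moreover $e(\rho)-e(0)=c(\rho)(f^2-\theta(\rho)^2)$, and $e'(s)=d\,s^{d-1}(f^2/g(s)^2-\alpha)$ for $s>\rho$. So $e$ is minimized at
\begin{equation}\label{e.rule}
s=\begin{cases}
\text{the root }s\ge\rho\text{ of }\sqrt\alpha\,g(s)=f,&\text{if }f\le\sqrt\alpha\,g(\rho),\\
\rho,&\text{if }\sqrt\alpha\,g(\rho)\le f\le\theta(\rho),\\
0,&\text{if }f\ge\theta(\rho).
\end{cases}
\end{equation}
If instead $\rho=0$ and $f\ge1$, then $e$ is nondecreasing, and $s=0$ is again a minimizer.

\smallskip
\emph{The forcing.} Let $\rho_1=\max I$, take $\rho_0<\rho_1$ in $I$, and let $F$ interpolate linearly between
\[
F(0)=\sqrt\alpha\,g(\rho_0),\quad F(1)=\sqrt\alpha\,g(\rho_1),\quad F(2)=\theta(\rho_1),\quad F(3)=F(2)-\sigma.
\]
The state $u_0=F(0)w_{\rho_0}$ is stable by \eqref{e.rule}. Choose $\rho_0$ close to $\rho_1$, and then $\sigma>0$ small, so that
\[
\kappa:=\frac{(F(0)-F(1))\,\theta'(\rho_1)}{3\sqrt\alpha\,|g'(\rho_1)|}<\frac23\big(F(2)-F(1)\big),\qquad \sigma<\min\{3\kappa,\,F(2)-1\}.
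\]
For example, when $d=1$, $\mu_-=\frac34$ and $\mu_+=15$, one can take $I=[\rho_0,\rho_1]=[\frac1{10},\frac15]$. The four values of $F$ can then be $\frac9{20},\frac25,\frac85,\frac32$, and $\kappa=\frac1{10}$.

\smallskip
\emph{The scheme.} With time step $h=3/(3k+1)$, the partition points next to $1$ are $1-h/3$ and $1+2h/3$, and those next to $2$ are $2-2h/3$ and $2+h/3$. By \eqref{e.rule}, the dry ball grows until time $1-h/3$, when its radius $\rho_h<\rho_1$ satisfies $\sqrt\alpha\,g(\rho_h)=F(1-h/3)$. Hence $\theta(\rho_h)=F(2)-\kappa h+o(h)$. For small $h$ our choices, together with $F(0)<F(2)$, give
\[
F(1-h/3)<F(1+2h/3)<F(2-2h/3)<\theta(\rho_h)<F(2+h/3).
\]
So the radius remains $\rho_h$ through time $2-2h/3$, drops to $0$ at time $2+h/3$, and stays there because $F>1$ on $[2,3]$.

The limit is $u(t)=F(t)w_{s(t)}$, where $s$ increases continuously from $\rho_0$ to $\rho_1$ on $[0,1]$, equals $\rho_1$ on $[1,2]$, and equals $0$ on $(2,3]$. It is left continuous, and $u(2+)\ne u(2)$. For $t>2$ we have $F(t)<\theta(\rho_1)$, so $e(\rho_1)<e(0)$ for the step from $u(2)$. Thus $u(t)\notin\M_t[u(2)]$.
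\end{proof}

\end{document}
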